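\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Spin and parity of the $\Theta$ baryon from photoproduction\\
on the neutron without recoil polarimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the parity of a narrow $K^+n$ resonance $\Theta^+$ can be
determined in $\gamma n\to K^+K^-n$ with no production model and no
measurement of the final neutron spin. With a polarized beam and target,
the $\phi$ band crossing the $\Theta^+$ band serves as a polarimeter,
which reflection symmetry calibrates. For $J=1/2$ we derive a relation
that contains only masses and angles and holds for any smooth coherent
background. It predicts $0.39$ for positive and $0.99$ for negative
parity. We extend the method to the whole crossing region and to any spin.
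\end{abstract}

\maketitle

\section{Introduction}

In 2003 the LEPS group reported a narrow baryon $\Theta^+$ of strangeness
$+1$ in $\gamma n\to K^+K^-n$~\cite{LEPS}, close to the mass predicted by
the chiral soliton model~\cite{DPP}. Searches with higher statistics did
not confirm it~\cite{CLAS}, and the state is not established~\cite{review}.
The report raised a question that applies to any narrow meson--nucleon
resonance: how can its parity be measured in photoproduction?

Nam, Hosaka and Kim~\cite{NHK} approached this question with the Born terms
of $\gamma n\to K^-\Theta^+$. They estimated $100$--$240$ nb for
$J^P=1/2^+$ and $14$--$20$ nb for $1/2^-$. As parity signals they proposed
the size of the cross section and its forward peak, noting that both depend
on the coupling scheme and on unknown parameters. Later model calculations
added spin observables and three-body backgrounds~\cite{models,Roberts}.

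Model-independent relations were derived from Bohr's reflection
theorem~\cite{Bohr} by Rekalo and Tomasi-Gustafsson~\cite{RT} and by
Nakayama and Love~\cite{NL}; see also Ref.~\cite{NOH}. Like the
Byers--Fenster method~\cite{BF}, they require the polarization of the final
baryon, which here means rescattering the decay neutron. Two obstacles were
also identified. Nakayama and Love showed that for $J=1/2$ beam and target
polarization alone cannot fix the parity in the two-body reaction. Titov
{\it et al.}~\cite{Titov} found that the strict two-body predictions become
model dependent once the decay and the coherent background are included.
A known way to avoid the polarimeter is to use another reaction,
$pp\to\Sigma^+\Theta^+$ at threshold~\cite{THH}.

Here we overcome both obstacles within photoproduction, using the region
where the $\phi$ and $\Theta^+$ bands cross. The two resonant amplitudes
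obey reflection rules in two different planes, and their interference
measures the angle between the neutron spin directions that these rules
select. That angle is fixed by kinematics and the parity of $\Theta^+$. We
assume Lorentz invariance, parity conservation and narrow resonances. The
production amplitude of $\Theta^+$ is left arbitrary.

The closest earlier idea is that of Amarian, Diakonov and
Polyakov~\cite{ADP}, who proposed the $\phi$--$\Theta^+$ interference as a
way to amplify the signal and locate the resonance. We take their
line-shape decomposition and add the spin structure. Interference of
crossing bands has long been used in isobar-model fits of spin and
parity~\cite{isobar}, and Roberts~\cite{Roberts} found in a specific model
that beam--target observables of $\gamma N\to K\bar KN$ are sensitive to the
parity. To our knowledge, the dynamics-independent relations below are new.

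Section II sets up the amplitudes and their reflection properties. In
section III we derive the parity relations, first for $J=1/2$ and then for
any spin. Section IV collects the results and discusses their limitations.

\section{Amplitudes and reflection symmetry}

We work in the center of mass (CM) frame, with $\hat{\bm z}$ along the
photon. The amplitude $\mathcal M$ is a $2\times4$ matrix from the spin
space of the photon and target to that of the final neutron. Summed over
the final spin, the cross section is proportional to
$\Tr[(\rho_\gamma\otimes\rho_n)\mathcal M^\dagger\mathcal M]$. Product
density matrices span all Hermitian $4\times4$ matrices. Hence linear and
circular beam polarization, with three target directions, measure
$\mathcal M^\dagger\mathcal M$. These are the sixteen observables of
Ref.~\cite{RO} that involve no recoil polarization, and we use no other data.

For a narrow $\phi$ and a single narrow $K^+n$ resonance we
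write~\cite{ADP}
\be
\mathcal M=A\,f_\phi(m_{K^+K^-})+T\,f_\Theta(m_{K^+n})+C,\qquad
f_R(m)=\frac{\Gamma_R/2}{m-m_R+i\Gamma_R/2}.
\label{amp}
\ee
The narrow-width approximation consists in treating the matrices $A$, $T$
and the background $C$ as constant across the widths. Their dependence on
energy and angles is unrestricted. We define
\be
X=A^\dagger T,\qquad G=A^\dagger A,\qquad H=T^\dagger T .
\ee
Since $|f|^2=i(f-f^*)/2$, the matrix $\mathcal M^\dagger\mathcal M$ is a
combination of the nine products of $\{1,f_\phi,f_\phi^*\}$ with
$\{1,f_\Theta,f_\Theta^*\}$. They have different poles and are linearly
independent. The coefficient of $f_\phi^*f_\Theta$ is $X$, so $X$ is
measurable for any $C$. The $\phi$ peak gives
$G+i(A^\dagger C-C^\dagger A)$, so $G$ is measurable when this peak
dominates the background. The same holds for $H$ and the $\Theta^+$ peak.

Let $\bm p_n$ and $\bm p_\Theta$ be the CM momenta of the final neutron and
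of $\Theta^+$. Their transverse parts have lengths $p_{nT}$ and
$p_{\Theta T}$, both assumed nonzero, and relative azimuth $\Delta$. The
normals to the $\phi$ and $\Theta^+$ production planes are
\be
\bm N=\hat{\bm z}\times\bm p_n/p_{nT},\qquad
\bm Y=\hat{\bm z}\times\bm p_\Theta/p_{\Theta T}.
\ee
We denote the CM velocity and polar angle of $\Theta^+$ by $\beta$ and
$\vartheta$, and put $\tau=p_{\Theta T}/M_\Theta$. In the $\Theta^+$ rest
frame we take the polar axis along $\bm p_\Theta$ and the $y$ axis along
$\bm Y$. There the neutron has direction $\hat{\bm q}=(\theta,\psi)$, and
its energy and momentum are
\be
E=\frac{M_\Theta^2+M_n^2-m_K^2}{2M_\Theta},\qquad q=\sqrt{E^2-M_n^2}.
\ee
The $K^-$ moves opposite to the polar axis with energy
$\omega=(s-M_\Theta^2-m_K^2)/2M_\Theta$. The condition
$m_{K^+K^-}=m_\phi$ then reads
\be
\cos\theta=\frac{(M_\Theta-E)\,\omega+m_K^2-m_\phi^2/2}
{q\sqrt{\omega^2-m_K^2}} .
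\label{circle}
\ee
At fixed $s$ and $\vartheta$ the bands therefore cross on a circle
parametrized by $\psi$. For numbers we use $M_n=939$ MeV and
$M_\Theta=1530$ MeV, as in Ref.~\cite{NHK}, with $m_K=493.7$ MeV and
$m_\phi=1019.5$ MeV. The crossing window $|\cos\theta|<1$ is then
$1.71<E_\gamma<2.16$ GeV.

Consider the reflection $r$ in a plane that contains the beam and has
normal $\bm n$. It reflects the photon polarization vector and acts as
$-i\bm\sigma\cdot\bm n$ on each neutron. The two kaon parities cancel. For
final momenta $\Omega$, invariance gives
\be
\bm\sigma\cdot\bm n\,\mathcal M(\Omega)=\mathcal M(r\Omega)\,R_n,\qquad
R_n=(1-2\bm n\bm n^{\rm T})\otimes\bm\sigma\cdot\bm n ,
\label{refl}
\ee
with $R_n^\dagger=R_n$ and $R_n^2=1$. The reflection preserves invariant
masses, so $A$ and $T$ satisfy Eq.~(\ref{refl}) separately.

We first take $\bm n=\bm N$. Since the $\phi$ has spin one, $A$ at fixed
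$\bm p_n$ is linear in the direction $\bm e$ of the $K^+$ in the $\phi$ rest
frame. Write $\bm e=\bm e_\parallel+e_N\bm N$, and let $\Sigma_N$ be the
Pauli operator of the final neutron along the four-vector $(0,\bm N)$. Then
\be
\Sigma_NA(\bm e_\parallel)=A(\bm e_\parallel)R_N,\qquad
\Sigma_NA(\bm N)=-A(\bm N)R_N .
\label{reflA}
\ee

Next we take $\bm n=\bm Y$. For $T$ we use the helicity states
$e^{-i\psi\sigma_z/2}e^{-i\theta\sigma_y/2}|\pm\rangle$ of the neutron in the
$\Theta^+$ frame. In this basis $\sigma_{1,2,3}$ refer to the axes
$(\hat{\bm\theta},\hat{\bm\psi},\hat{\bm q})$. The general amplitude for
spin $J$ and parity $P$ is~\cite{JW}
\be
T(\psi)=\sum_{\mu=-J}^{J}e^{i\mu\psi}\,w_\mu b_\mu,\qquad
w_\mu=\begin{pmatrix}d^J_{\mu,1/2}(\theta)\\
-\eta\,d^J_{\mu,-1/2}(\theta)\end{pmatrix},\qquad
\eta=P(-1)^{J-1/2}.
\label{T}
\ee
The four-component rows $b_\mu(s,\vartheta)$ form the production amplitude
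$B$ of $\gamma n\to K^-\Theta^+$. Because
$\sigma_ye^{-i\psi\sigma_z/2}=e^{i\psi\sigma_z/2}\sigma_y$,
Eq.~(\ref{refl}) becomes
\be
T(\psi)R_Y=\sigma_2T(-\psi),\qquad\mbox{that is,}\qquad
b_\mu R_Y=i\eta(-1)^{\mu-1/2}b_{-\mu}.
\label{reflT}
\ee
For the second form we used
$d^J_{-\mu,-\lambda}=(-1)^{\mu-\lambda}d^J_{\mu\lambda}$. This is Bohr's
rule, and it is the only condition we impose on $B$.

The known ambiguity~\cite{NL,Minami} can be read off here. Suppose that only
one pair $b_{\pm\mu}$ is nonzero, as is always the case for $J=1/2$. Since
$w_\mu^\dagger w_{-\mu}=0$,
\be
H=F_\mu(\theta)\,(b_\mu^\dagger b_\mu+b_{-\mu}^\dagger b_{-\mu}),\qquad
F_\mu\equiv(d^J_{\mu,1/2})^2+(d^J_{\mu,-1/2})^2 .
\label{F}
\ee
The replacement $\eta\to-\eta$, $b_{-\mu}\to-b_{-\mu}$ preserves both $H$
and Eq.~(\ref{reflT}). The $\Theta^+$ band alone then cannot fix the parity
without a model.

To connect the two reflection rules we need $\Sigma_N$ in the basis of
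Eq.~(\ref{T}). Take the CM $x$ axis along the transverse momentum of
$\Theta^+$, so that
$p_{nT}\bm N=p_{nx}\hat{\bm y}-p_{ny}\hat{\bm x}$. In the $\Theta^+$ frame
the four-vector $(0,\hat{\bm x})$ becomes $(-\tau,\bm a)$ with
$\bm a=(\cos\vartheta,0,\tau/\beta)$. It follows that
\be
p_{nx}=\tau E+q\,\bm a\cdot\hat{\bm q},\qquad p_{ny}=q\hat q_y ,
\ee
and that $(0,p_{nT}\bm N)$ becomes
$(\tau q\hat q_y,\;p_{nx}\bm Y-q\hat q_y\bm a)$. Its spatial component along
$\hat{\bm q}$ is $\tau E\hat q_y$. The boost to the neutron rest frame
changes this component to $\tau M_n\hat q_y$ and leaves the transverse ones
unchanged. Therefore
\be
p_{nT}\Sigma_N=\bm\sigma\cdot\bm\nu,\qquad
\bm\nu=p_{nx}\bm Y-q\hat q_y\bm a-\tau(E-M_n)\hat q_y\hat{\bm q}.
\label{nu}
\ee
Along $(\hat{\bm\theta},\hat{\bm\psi},\hat{\bm q})$ the components are
\begin{eqnarray}
\nu_1&=&\tau\,(E\cos\theta+q/\beta)\sin\psi,\nonumber\\
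\nu_2&=&\tau\,[E+(q/\beta)\cos\theta]\cos\psi+q\cos\vartheta\sin\theta,
\label{nucomp}\\
\nu_3&=&\tau M_n\sin\theta\sin\psi .\nonumber
\end{eqnarray}
These expressions include the Wigner rotation exactly.

\section{Parity relations}

We begin with $J=1/2$. Before the rotation to the helicity basis,
Eq.~(\ref{T}) is $T=\bm\sigma\cdot\hat{\bm q}\,B$ for positive parity and
$T=B$ for negative parity. Equation~(\ref{reflT}) is
$BR_Y=-P\sigma_yB$. Hence
\be
TR_Y=\bm\sigma\cdot\bm y_P\,T,\qquad
\bm y_+=\bm Y-2\hat q_y\hat{\bm q},\qquad \bm y_-=\bm Y .
\label{yP}
\ee
An initial eigenstate of $R_Y$ thus leaves the neutron fully polarized along
$\pm\bm y_P$. Let $c_P=\bm\nu\cdot\bm y_P/p_{nT}$ be the cosine of the angle
between $\bm y_P$ and the axis of $\Sigma_N$. Equation~(\ref{nu}) gives
\be
p_{nT}\,c_P=p_{nx}-\tau(E+PM_n)\hat q_y^2 .
\ee
With $p_{nx}=p_{nT}\cos\Delta$, $q\hat q_y=p_{nT}\sin\Delta$ and
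$2M_\Theta(E-PM_n)=(M_\Theta-PM_n)^2-m_K^2$, this is
\be
c_P=\cos\Delta-\frac{2\,p_{nT}\,p_{\Theta T}\sin^2\Delta}
{(M_\Theta-PM_n)^2-m_K^2}.
\label{cP}
\ee
We have $c_+<c_-$ for every non-coplanar event. It remains to measure $c_P$
without observing the neutron spin.

The simplest case is $\bm e=\pm\bm N$, where the $\phi$ decays perpendicular
to its production plane. The kaons are then mirror images of each other, so
$m_{K^-n}=m_{K^+n}$. This fixes
\be
s=m_\phi^2+2M_\Theta^2-2m_K^2-M_n^2,\qquad E_\gamma=1.85\ {\rm GeV}.
\label{s0}
\ee
The same condition locates the triple crossing of $\gamma p\to K_LK_Sp$ in
Ref.~\cite{ADP}. We split $X$ into four blocks and take their
Hilbert--Schmidt norms,
\be
x_{ij}=\left\|\frac{1+iR_N}{2}\,X\,\frac{1+jR_Y}{2}\right\|,
\ee
where $i$ and $j$ stand for the signs $\pm1$. By Eq.~(\ref{reflA}),
$A(1+iR_N)/2$ is a unit spinor with $\Sigma_N=-i$ times a row vector, whose
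norm we call $h_i$. By Eq.~(\ref{yP}), $T(1+jR_Y)/2$ is a unit spinor with
$\bm\sigma\cdot\bm y_P=j$ times a row vector of norm $k_j$. The overlap of
the two spinors gives
\be
x_{ij}=h_ik_j\sqrt{(1-ij\,c_P)/2}.
\ee
The products $x_{+-}x_{-+}$ and $x_{++}x_{--}$ contain the same dynamical
factor $h_+h_-k_+k_-$, which cancels in their ratio. In this configuration
$p_{\Theta T}\cos\Delta=p_{nT}/2$, and $p_{\Theta T}|\sin\Delta|$ is the
$\phi$ decay momentum $(m_\phi^2/4-m_K^2)^{1/2}$. Inserting these in
Eq.~(\ref{cP}), we obtain our first result,
\be
\boxed{\;\frac{x_{+-}x_{-+}-x_{++}x_{--}}{x_{+-}x_{-+}+x_{++}x_{--}}
=\left[1-\frac{m_\phi^2-4m_K^2}{(M_\Theta-PM_n)^2-m_K^2}\right]\cos\Delta\;}
\label{main}
\ee
with $\tan^2\Delta=(m_\phi^2-4m_K^2)/p_{nT}^2$. The bracket is $0.390$ for
$1/2^+$ and $0.989$ for $1/2^-$. {\it Equation~(\ref{main}) holds for any
background $C$ and for all $\phi$ and $\Theta^+$ production amplitudes for
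which its denominator is nonzero.} It uses only $X$, so the $\Theta^+$ peak
itself need not be visible.

We now remove the restriction on the energy and on $\bm e$ by using the
$\phi$ peak as well. Let $V$ be the $4\times2$ matrix whose columns are an
orthonormal basis of the $R_N=+1$ states. Put $\hat A=AV$,
$\hat G=V^\dagger GV$ and $\hat X=V^\dagger X$. In the eigenbasis of
$\Sigma_N$, Eq.~(\ref{reflA}) implies
\be
\hat A(\bm e)=\begin{pmatrix}u\\ e_Nv\end{pmatrix},\qquad
\hat G(\bm e)=u^\dagger u+e_N^2\,v^\dagger v,\qquad
\hat G(\bm N)=v^\dagger v ,
\label{uv}
\ee
where the row $u$ is linear in $\bm e_\parallel$ and the row $v$ does not
depend on $\bm e$. Consequently
\be
\hat A^\dagger\Sigma_N\hat A=\hat G(\bm e)-2e_N^2\,\hat G(\bm N).
\ee
This calibrates the polarimeter: the left side contains the neutron spin,
while the right side is given by $\phi$ decay distributions at the same
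$s$ and $\bm p_n$.

We call a point {\it regular} if $\det\hat G(\bm e)\neq0$. This condition
involves only $\phi$ data, and it forces $e_N\neq0$, so regular events are
non-coplanar. For example, the spin-independent amplitude
$\bm\epsilon\cdot\bm e$ gives
$\hat A={\rm diag}(\bm\epsilon_\parallel\cdot\bm e,\,e_N)$, which is regular
except on two great circles. At a regular point $\hat X=\hat A^\dagger T$
can be solved as $T=\hat A\hat G^{-1}\hat X$. Then
\be
H=\hat X^\dagger\hat G^{-1}\hat X,\qquad
Q\equiv T^\dagger\Sigma_NT
=H-2e_N^2\,\hat X^\dagger\hat G^{-1}\hat G(\bm N)\,\hat G^{-1}\hat X ,
\label{Q}
\ee
where $\hat G^{-1}$ is taken at $\bm e$. Equation~(\ref{Q}) is valid for any
$J$.

For $J=1/2$, Eq.~(\ref{yP}) gives
$\Tr(QR_Y)=\Tr(T^\dagger\Sigma_N\,\bm\sigma\cdot\bm y_P\,T)$. The trace of a
product of two Hermitian matrices is real. We may therefore replace
$\Sigma_N\,\bm\sigma\cdot\bm y_P$ by its Hermitian part $c_P$, and find
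\be
\frac{\Tr(QR_Y)}{\Tr H}=c_P .
\label{main2}
\ee
Here $\Tr H=\Tr B^\dagger B$. {\it Thus one regular point, at any energy in
the crossing window, fixes the parity of a spin-$1/2$ resonance for every
nonzero production amplitude.}

Next we let the spin be unknown, and suppose that $H$ is measured along the
$\Theta^+$ band for all decay angles. Put $\rho_\mu=b_\mu b_\mu^\dagger$. By
Eq.~(\ref{reflT}), $\rho_{-\mu}=\rho_\mu$, so the azimuthal average of the
unpolarized distribution $\Tr H$ is $2\sum_{\mu>0}\rho_\mu F_\mu(\theta)$.
As $\theta\to0$, $F_\mu$ behaves as a nonzero multiple of
$\theta^{2\mu-1}$. The $J+1/2$ functions $F_\mu$ are therefore linearly
independent, and all $\rho_\mu$ are measurable once $J$ is known.

To find $J$, choose a pure beam--target state $\chi$ with
$\xi=B\chi\neq0$. The decay distribution $\chi^\dagger H\chi$ contains
spherical harmonics of even rank $L\le2J-1$. Their coefficients are the
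multipoles of $\xi\xi^\dagger$ times constants depending on $J$ and
$L$~\cite{BF}. None of these $J+1/2$ constants vanishes, since otherwise the
$F_\mu$ would be linearly dependent.

The multipole of rank $2J-1$ is the spin-$(2J-1)$ part of
$\xi\otimes\tilde\xi$, where $\tilde\xi$ is the time reverse of $\xi$.
Represent spin-$J$ states by homogeneous polynomials of degree $2J$ in two
variables. The Jacobian of two such polynomials is a nonzero covariant
bilinear map into degree $4J-2$, so it is proportional to this projection.
It vanishes only if the polynomials are proportional. For half-integer $J$,
however, $\tilde\xi$ is orthogonal to $\xi$. The highest rank in the
distribution is thus exactly $2J-1$, which determines $J$.

For the parity we consider $S(\psi)=p_{nT}\Tr(QR_Y)$ on the crossing circle.
Equations~(\ref{T}), (\ref{reflT}) and (\ref{nu}) give
\be
S(\psi)=\Tr\left[T(\psi)^\dagger\,\bm\sigma\cdot\bm\nu\,\sigma_2\,
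T(-\psi)\right]
=\sum_{\mu,\mu'}e^{-i(\mu+\mu')\psi}
\left(w_\mu^\dagger\,\bm\sigma\cdot\bm\nu\,\sigma_2\,w_{\mu'}\right)
b_{\mu'}b_\mu^\dagger .
\label{S}
\ee
The function $S$ is even, by Eq.~(\ref{reflT}) and
$\sigma_2\,\bm\sigma\cdot\bm\nu(-\psi)\,\sigma_2=\bm\sigma\cdot\bm\nu(\psi)$.
It is therefore a polynomial in $\cos\psi$ of degree at most $2J+1$, and is
determined by its values at $2J+2$ regular points with $0<\psi<\pi$.

Let $\bar\mu$ be the largest helicity with $\rho_{\bar\mu}\neq0$. The
harmonic $e^{-i(2\bar\mu+1)\psi}$ in Eq.~(\ref{S}) comes only from
$\mu=\mu'=\bar\mu$, together with the $e^{-i\psi}$ part of
$\bm\sigma\cdot\bm\nu\,\sigma_2$. By Eq.~(\ref{nucomp}) the coefficient of
that part is
\be
\frac{\tau}{2}\left[E+\frac q\beta\cos\theta
-\left(E\cos\theta+\frac q\beta\right)\sigma_3
+M_n\sin\theta\,\sigma_1\right].
\ee
Write $d_\pm=d^J_{\bar\mu,\pm1/2}(\theta)$. The expectation values of $1$,
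$\sigma_3$ and $\sigma_1$ in $w_{\bar\mu}$ are $d_+^2+d_-^2$,
$d_+^2-d_-^2$ and $-2\eta d_+d_-$. The coefficient $S_{2\bar\mu+1}$ of
$\cos[(2\bar\mu+1)\psi]$ therefore satisfies
\be
\frac{S_{2\bar\mu+1}}{\tau\rho_{\bar\mu}}
=(1-\cos\theta)\Big(E-\frac q\beta\Big)d_+^2
+(1+\cos\theta)\Big(E+\frac q\beta\Big)d_-^2
-2\eta M_n\sin\theta\,d_+d_- .
\label{main3}
\ee
The left side is measured, and $\eta$ is the only unknown on the right. It
drops out only if $d_+d_-=0$. For given $J$ this occurs at finitely many
$\theta$, and Eq.~(\ref{circle}) reaches each of them at no more than two
energies. {\it Outside this finite set of energies, and given $2J+2$ regular
points, the data determine both $J$ and $P$ for every nonzero production
amplitude.}

If $\rho_J\neq0$ there are no exceptional energies. In that case
$d_-/d_+=-\tan(\theta/2)$, and Eq.~(\ref{main3}) reduces to
\be
S_{2J+1}=\tau\rho_J\,F_J(\theta)\sin^2\theta\,(E+\eta M_n).
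\label{top}
\ee
For every spin the two parities then differ by the factor
$(E+M_n)/(E-M_n)\simeq55$. At $J=1/2$ this is also the ratio of the squared
$KN\Theta$ couplings at equal width, $(4.05/0.542)^2\simeq56$ in
Ref.~\cite{NHK}. In the cross section that ratio is multiplied by unknown
production dynamics, whereas in Eq.~(\ref{top}) the dynamics enters only
through the measured $\rho_J$.

Finally, we show that for $J=1/2$ the polarized target is in general needed
only to calibrate the abundant $\phi$ signal. At a regular point
Eq.~(\ref{uv}) fixes $u$ and $v$ up to their phases, and
$A=\hat A\hat G^{-1}V^\dagger G$. So $G$ fixes $A$ up to $A\to UA$, with $U$
unitary and diagonal in the $\Sigma_N$ basis. This two-phase freedom is
known from amplitude analyses of meson production~\cite{phases}.

Suppose that the interference is then measured with a linearly polarized
beam on an {\it unpolarized} target, at eight regular points
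$0<\psi_l<\pi$ of one circle, with $\bm e_\parallel\neq0$. These points have
different $\phi$ production angles, so symmetry does not constrain or relate
the eight matrices $A_l$. They range over a space of real dimension $128$.
The data fit both parities only if there are amplitudes $B^\pm$, not both
zero, and diagonal unitary matrices $U_l$ such that
\be
\Tr\left[A_l(\bm\epsilon)^\dagger D_l(\bm\epsilon)\right]=0,\qquad
D_l=T_l^+-U_lT_l^-,
\label{unpol}
\ee
for all real $\bm\epsilon$ and all $l$. Here $A_l(\bm\epsilon)$ is the
$2\times2$ block for photon polarization $\bm\epsilon$, and $T^\pm_l$ is
built from $B^\pm$ with $P=\pm$. No $D_l$ can vanish, for then $T_l^\pm$
would have the same $H\neq0$ and the same $Q$, and Eq.~(\ref{main2}) would
give $c_+=c_-$.

At each point Eq.~(\ref{unpol}) sets $\Tr A_x^\dagger D_x$,
$\Tr A_y^\dagger D_y$ and $\Tr(A_x^\dagger D_y+A_y^\dagger D_x)$ to zero. If
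$D_x\neq0$, the first and third conditions on $A$ are independent; if
$D_y\neq0$, the second and third are. Hence, at fixed $B^\pm$ and $U_l$, the
$A_l$ lie in a subspace of real dimension at most $128-32=96$. Each $B^\pm$
has four complex components, so the pair has $14$ real parameters up to a
common factor. The $U_l$ have $16$. The ambiguous $A_l$ therefore form a
semialgebraic set of dimension at most $96+14+16=126<128$. {\it For all
calibrated $\phi$ amplitudes outside this set of measure zero, interference
data from an unpolarized target fix the parity for every nonzero $B$.}

\section{Summary and discussions}

The parity signals of Ref.~\cite{NHK} depend on the coupling scheme, the
form factor and the magnetic moment of $\Theta^+$. The relations obtained
here depend on none of these. Unlike those of Refs.~\cite{RT,NL}, they need
no final-state polarization. This is consistent with the impossibility
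result of Ref.~\cite{NL}, which concerns $H$ alone. Table~\ref{summ} lists
values for $J=1/2$, obtained by inserting the masses in Eqs.~(\ref{main}) and
(\ref{top}).

\begin{table}[ht]
\caption{Predictions for $J=1/2$ and $M_\Theta=1530$ MeV. The first four rows
refer to $E_\gamma=1.85$ GeV and $\bm e=\pm\bm N$, with $\vartheta_\phi$ the
CM production angle of the $\phi$. The last row holds throughout the
crossing window.}
\label{summ}
\begin{tabular}{l|cc}
\hline
 & \ Positive parity\ & \ Negative parity\ \\
\hline
$c_P/\cos\Delta$ & 0.390 & 0.989\\
$c_P$ at $\vartheta_\phi=45^\circ$ & 0.28 & 0.70\\
$c_P$ at $\vartheta_\phi=90^\circ$ & 0.32 & 0.81\\
$x_{+-}x_{-+}/(x_{++}x_{--})$ at $\vartheta_\phi=90^\circ$ & 1.9 & 9.4\\
$S_2/(p_{\Theta T}\,\rho_{1/2}\sin^2\theta)$ & 1.25 & 0.0225\\
\hline
\end{tabular}
\end{table}

The results make different demands on the background.
Equation~(\ref{main}) allows a smooth coherent background of any size and
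spin structure, which answers the objection of Ref.~\cite{Titov}. The
neutron target is favorable here, because $K^-n$ cannot form the narrow
$\Lambda(1520)$. Equation~(\ref{main2}) and the unpolarized-target result
require the $\phi$ peak to dominate the background. The result for arbitrary
spin also requires the decay distribution of the $\Theta^+$ peak. The
conditions on the $\phi$ amplitude can be tested with $\phi$ data alone; we
have not verified them for the physical amplitude.

All the relations are exact in the narrow-width limit. As an indication of
the finite-width effect, shifting $m_{K^+K^-}$ by $\Gamma_\phi/2\simeq2$ MeV
changes the bracket in Eq.~(\ref{main}) by $0.04$ for positive parity, while
the two parities are separated by $0.60$. We have not treated detector
resolution, nuclear effects in a real neutron target, or counting rates.
Given the limits on $\Theta^+$ production~\cite{CLAS}, a measurement would
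be demanding even if the state exists.

The derivation does not use the exotic quantum numbers of $\Theta^+$. With
the kaons interchanged it applies to $\gamma p\to K^+\Lambda(1520)\to
K^+K^-p$, where interference with the $\phi$ has been
observed~\cite{Ryu}, although the larger width increases the corrections.
Recovering the known $J^P=3/2^-$ from Eq.~(\ref{main3}) would test the
method on an established resonance.

\end{document}
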